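\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,tikz-cd,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\POp}{\mathsf P}
\newcommand{\QOp}{\mathsf Q}
\newcommand{\ROp}{\mathsf R}
\newcommand{\COp}{\mathsf C}
\newcommand{\IOp}{\mathsf I}
\newcommand{\Com}{\mathsf{Com}}
\newcommand{\lD}{\mathsf D}
\newcommand{\flD}{\mathsf{fD}}
\newcommand{\B}{\mathcal B}
\newcommand{\Op}{\mathcal O\mathrm p}
\newcommand{\Mon}{\mathcal M\mathrm{on}}
\newcommand{\Pair}{\mathcal P\mathrm{air}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm O}
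\newcommand{\GRT}{\mathrm{GRT}}
\newcommand{\GC}{\mathrm{GC}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{Automorphisms of arbitrary framed operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Horel and Willwacher identified the homotopy automorphisms of a framed operad $\POp\rtimes G$ with those of the pair $(G,\POp)$ when $\POp$ is trivial in arities zero and one. We compute the homotopy fiber of their comparison map for every operad. We characterize the operads for which the map is an equivalence for all connected groups, and those for which its extension to endomorphisms is an equivalence for all groups. We also prove their conjecture on the rational non-unital framed little $2$-disks operad, and show that the framed little $n$-disks operad has automorphism space $\OO(n)$ only for $n\le2$.
\end{abstract}

\maketitle

\section{Introduction}

By a pair $(G,\POp)$ we mean a simplicial group $G$ together with a simplicial operad $\POp$ on which it acts. The associated framed operad \cite{SW} has the spaces $(\POp\rtimes G)(r)=\POp(r)\times G^r$ and the compositions
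\[
(p,g_1,\dots,g_r)\circ_i(p',h_1,\dots,h_s)
=\bigl(p\circ_i(g_i\cdot p'),\,g_1,\dots,g_{i-1},g_ih_1,\dots,g_ih_s,g_{i+1},\dots,g_r\bigr).
\]
From the little disks operad $\lD_n$ one obtains in this way the framed little disks operad $\flD_n=\lD_n\rtimes\SO(n)$. The construction is a functor $\Pair\to\Op$ that preserves weak equivalences. We write $\alpha$ for the maps it induces on derived mapping spaces, and in particular for
\begin{equation}\label{equ:alpha}
\alpha\colon\Aut^h_{\Pair}((G,\POp))\to\Aut^h_{\Op}(\POp\rtimes G).
\end{equation}

\begin{thm}[{Horel--Willwacher \cite[Theorem 1.1(1)]{HW}}]\label{thm:HW}
If $\POp(0)=*$ and $\POp(1)\simeq *$, then \eqref{equ:alpha} is a weak equivalence. This gives a homotopy fiber sequence
\begin{equation}\label{equ:HW}
\Aut^h_{G\Op}(\POp)\to\Aut^h_{\Op}(\POp\rtimes G)\to\Aut^h_{\Mon}(G).
\end{equation}
\end{thm}

They also identify $B\Aut^h_{G\Op}(\POp)$ with a component of $\Map(BG,B\Aut^h_{\Op}(\POp))$, by an argument that needs no assumption on $\POp$. Krannich and Kupers \cite[Theorem 2.2]{KKfound} deduced from Lurie's theory of assembly \cite{HA} that families of reduced $\infty$-operads are equivalent to unital $\infty$-operads whose colors form a groupoid. This covers non-invertible morphisms as well, but still requires $\POp(0)$ and $\POp(1)$ to be contractible. Rolf \cite{Rolf} used it to prove that all endomorphisms of $\flD_n$ are invertible. For the little disks operads themselves, Horel, Krannich and Kupers \cite{HKK} compare the unital and non-unital versions, see Theorem \ref{thm:HKK}.

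We remove both assumptions from Theorem \ref{thm:HW}. The answer involves two invariants of $\POp$. The first is the union $\POp(1)^\times$ of the invertible components of the monoid $\POp(1)$. The second is a pointed connected space $\B\POp$, the \emph{classifying space} of $\POp$. It is characterized by the formula
\begin{equation}\label{equ:B}
\Map^h_{\Op}(\POp,\Com\rtimes H)\simeq\Map_*(\B\POp,BH)
\end{equation}
for simplicial groups $H$, where $\Com(r)=*$ for all $r\geq0$. It can be read off from a cell decomposition of $\POp$, and it is $B(\POp(1))$ if $\POp(0)=*$.

A morphism $\POp\rtimes G\to\POp'\rtimes H$ determines a homomorphism $G\to\POp(1)\rtimes G\to\POp'(1)\rtimes H\to H$. We indicate by a subscript $\phi$ the homotopy fiber of this assignment over $\phi\colon G\to H$.

\begin{thm}\label{thm:fiber}
Let $(G,\POp)$ and $(H,\POp')$ be arbitrary pairs, and put $U'=\POp'(1)^\times$. Then
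\[
\alpha\colon\Map^h_{\Pair}((G,\POp),(H,\POp'))\to\Map^h_{\Op}(\POp\rtimes G,\POp'\rtimes H)
\]
is a map over $\Map^h_{\Mon}(G,H)$. Over $\phi\colon G\to H$ it is the first map of a homotopy fiber sequence
\[
\Map^h_{G\Op}(\POp,\phi^*\POp')\to\Map^h_{\Op}(\POp\rtimes G,\POp'\rtimes H)_\phi\to Z_\phi\times T_\phi,
\]
where
\[
Z_\phi=\mathrm{hofib}\bigl((BU')^{hG}\to BU'\bigr),
\qquad
T_\phi=\Map_*(\B\POp,BH)^{hG}.
\]
Here $G$ acts on $U'$ through $\phi$, and on $H$ by conjugation through $\phi$.
\end{thm}

Thus $\alpha$ is a weak equivalence whenever $\B\POp$ and $\POp'(1)^\times$ are contractible, which contains Theorem \ref{thm:HW}. Our main result determines the optimal hypotheses. By an \emph{action on $\POp$} we mean an action of a simplicial group on an operad weakly equivalent to $\POp$. A space is \emph{acyclic} if its reduced integral homology vanishes.

\begin{thm}\label{thm:main}
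Let $\POp$ be any operad.
\begin{enumerate}
\item The map $\End^h_{\Pair}((G,\POp))\to\End^h_{\Op}(\POp\rtimes G)$ is a weak equivalence for all actions on $\POp$ if and only if $\POp(1)^\times$ and $\B\POp$ are contractible.
\item The map \eqref{equ:alpha} is a weak equivalence for all actions of connected groups on $\POp$ if and only if $\POp(1)^\times$ is homotopy discrete and $\B\POp$ is acyclic.
\item The map \eqref{equ:alpha} is a weak equivalence for all actions in which the perfect subgroups of $\pi_0G$ act trivially on $\pi_0\POp$ if and only if $\POp(1)^\times$ is contractible and $\B\POp$ is acyclic.
\item If $\POp(1)^\times$ is contractible and $\B\POp$ is acyclic, then for every action \eqref{equ:alpha} is a weak equivalence onto the components of those automorphisms that map $\pi_0\POp\subset\pi_0(\POp\rtimes G)$ into itself.
\end{enumerate}
\end{thm}

Whenever \eqref{equ:alpha} is a weak equivalence one again has the fiber sequence \eqref{equ:HW}. The restriction on the action in (3) is vacuous if $\Aut(\pi_0\POp)$ is solvable, for instance if each $\POp(r)$ is empty or connected. For such operads, (3) is a necessary and sufficient condition for the conclusion of Theorem \ref{thm:HW} to hold for all groups. In the remaining case we have no description of the image simpler than (4). Proposition \ref{prop:Higman} shows that $\POp(1)^\times$ and $\B\POp$ alone cannot decide whether it is everything.

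Write $\POp^{nu}$ for $\POp$ with the nullary operations removed. We will see that the conclusion of Theorem \ref{thm:HW} holds for every action on $\lD_n^{nu}$ and on the genus zero Deligne--Mumford operad, and that it fails for some action on each of Stasheff's operads $\mathsf A_k$, $2\le k<\infty$.

We then turn to the framed little disks. In dimension two the following is known, based on the computations of Horel \cite{Horel} and Fresse \cite{Fresse} for $\lD_2$. The superscript $\Q$ denotes the aritywise Bousfield--Kan rationalization, and $\GRT=\Q^\times\ltimes\GRT_1$ is the Grothendieck--Teichm\"uller group.

\begin{thm}[{Horel--Willwacher \cite[Theorems 1.4 and 1.5]{HW}}]\label{thm:HW2}
One has $\Aut^h_{\Op}(\flD_2)\simeq\OO(2)$, and
\[
\Aut^h_{\SO(2)^\Q\Op}(\lD_2^\Q)\simeq\GRT_1\ltimes\SO(2)^\Q,
\qquad
\Aut^h_{\Op}(\flD_2^\Q)\simeq\GRT\ltimes\SO(2)^\Q.
\]
\end{thm}

The non-unital form of the rational statement is conjectured in \cite[Remark 4.5]{HW}. We prove it.

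\begin{thm}\label{thm:nu}
Removing the nullary operation induces weak equivalences
\[
\Aut^h_{\SO(2)^\Q\Op}((\lD_2^{nu})^\Q)\simeq\GRT_1\ltimes\SO(2)^\Q,
\qquad
\Aut^h_{\Op}((\flD_2^{nu})^\Q)\simeq\GRT\ltimes\SO(2)^\Q.
\]
\end{thm}

Finally, the integral statement does not extend to any higher dimension.

\begin{thm}\label{thm:high}
For $n\geq3$ the space $\Aut^h_{\Op}(\flD_n)$ has an uncountable homotopy group, and for $n\geq4$ it has infinitely many. Consequently $\Aut^h_{\Op}(\flD_n)\simeq\OO(n)$ if and only if $n\le2$.
\end{thm}

The proof combines the graph homology computation of Fresse, Turchin and Willwacher \cite{FTW} with a countability argument and a rational triviality theorem of Krannich and Kupers \cite{KKdisc,KKpont}. The question of uncountability for the unframed operad is raised in \cite[Question 4.7]{Kupers}. Our argument for $n\geq4$ depends on the framing and does not answer it.

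\section{Adjunctions and the classifying space of an operad}

\subsection{Model categories}
Operads are symmetric and have one color, and nothing is assumed in arities zero and one. Topological operads and groups are replaced by their singular complexes. As in \cite[Section 2.1]{HW}, the categories $\Op$, $\Mon$, $G\Op$ and $\Pair$ of operads, monoids, $G$-operads and pairs carry the model structures whose weak equivalences and fibrations are those of the underlying simplicial sets. From now on mapping spaces and fibers are derived, and naturality refers to the associated $\infty$-categories. A monoid is regarded as an operad concentrated in arity one, and $\IOp$ is the initial operad.

We use the following standard facts, compare \cite[Sections 2 and 3]{HW}. For a group $G$ and an operad $\ROp$,
\[
\Map^h_{\Op}(G,\ROp)\simeq\Map^h_{\Mon}(G,\ROp(1))\simeq\Map_*(BG,B(\ROp(1)^\times)).
\]
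The fiber of $\Map^h_{\Pair}((G,\POp),(H,\POp'))\to\Map^h_{\Mon}(G,H)$ over $\phi$ is
\[
\Map^h_{G\Op}(\POp,\phi^*\POp')\simeq\Map^h_{\Op}(\POp,\POp')^{hG}.
\]
Indeed, in a cell object $(G,\POp)$ the cells of the group can be attached first, so that $(G,\IOp)\to(G,\POp)$ is a cofibration and $\POp$ is cofibrant in $G\Op$.

\subsection{Operads under a group}
Put $\COp_G=\Com\rtimes G$. There are morphisms, natural in the pair,
\[
G\xrightarrow{\ \iota\ }\POp\rtimes G\xrightarrow{\ q\ }\COp_G,
\]
and $\POp$ is the preimage of $\Com\subset\COp_G$. A morphism to $\COp_G$ is \emph{trivial} if it factors through $\Com$. A morphism $\psi\colon G\to\ROp$ makes $G$ act on $\ROp$ by conjugation, $g\cdot x=\psi(g)\circ x\circ(\psi(g)^{-1},\dots,\psi(g)^{-1})$.

\begin{lemma}\label{lem:under}
Every derived morphism $G\to\ROp$ is represented by a strict morphism $\psi$ from $G$ to an operad weakly equivalent to $\ROp$. For a strict $\psi\colon G\to\ROp$, the fiber of
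\[
\iota^*\colon\Map^h_{\Op}(\POp\rtimes G,\ROp)\to\Map^h_{\Op}(G,\ROp)
\]
over $\psi$ is identified with $\Map^h_{G\Op}(\POp,\ROp)$ by restriction to $\POp$, naturally in $\ROp\in\Op^{G/}$.
\end{lemma}
\begin{proof}
Let $\hat G\to G$ be a cofibrant replacement in $\Op$. Both operads are concentrated in arity one, hence $\Sigma$-cofibrant. A weak equivalence between $\Sigma$-cofibrant simplicial operads remains a weak equivalence after pushout along a cofibration \cite[Theorem 3.1.10]{HRY}. So $\Op^{\hat G/}$ and $\Op^{G/}$ are Quillen equivalent, and $\Op^{G/}$ presents the $\infty$-category of operads under $G$. This proves the first claim and identifies the fiber with $\Map^h_{\Op^{G/}}(\POp\rtimes G,\ROp)$. Now apply the Quillen adjunction $(-)\rtimes G\colon G\Op\rightleftarrows\Op^{G/}$ of \cite[Lemma 2.2]{HW}, whose right adjoint is given by the conjugation action.
\end{proof}

\subsection{The classifying space}
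The functor $H\mapsto\COp_H$ from simplicial groups to operads preserves fibrations and weak equivalences. It has a left adjoint $\Gamma$. In each simplicial degree, $\Gamma\POp$ is generated by symbols $\partial_ip$ for $p\in\POp(r)$ and $1\le i\le r$, subject to the relations that make $p\mapsto(\partial_1p,\dots,\partial_rp)$ a morphism of operads. We define
\[
\B\POp=B(\Gamma\hat\POp),
\]
where $\hat\POp$ is a cofibrant replacement. The derived adjunction is the natural equivalence \eqref{equ:B}, and it takes the trivial morphism to the constant map. Taking $H$ discrete shows that
\begin{equation}\label{equ:pi1}
\pi_1\B\POp=\Gamma(\pi_0\POp).
\end{equation}
A homotopy type is also attached to an operad through its dendroidal nerve, by the work of Ara, Cisinski and Moerdijk \cite{ACM}. We will not need to compare the two constructions.

To compute $\B\lD_n^{nu}$, and again in Section \ref{sec:disks}, we use the following result.

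\begin{thm}[{Horel--Krannich--Kupers \cite[Theorem 2.7]{HKK}}]\label{thm:HKK}
Let $\POp$ be $\lD_n$ or $\flD_n$ with $n\geq1$. If $\ROp(0)$ is non-empty and $\ROp(1)$ is connected, then $\Map^h_{\Op}(\POp,\ROp)\to\Map^h_{\Op}(\POp^{nu},\ROp^{nu})=\Map^h_{\Op}(\POp^{nu},\ROp)$ is a weak equivalence.
\end{thm}

\begin{prop}\label{prop:B}
\leavevmode
\begin{enumerate}
\item The functor $\B$ preserves homotopy colimits. Attaching a free $d$-cell in arity $r$ to a cofibrant operad attaches $r$ cells of dimension $d+1$ to its classifying space.
\item If $\POp$ is concentrated in arity one, or if $\POp(0)=*$, then $\B\POp\simeq B(\POp(1))$.
\item For every pair, $\pi_1\B(\POp\rtimes G)=\pi_1\B\POp\rtimes\pi_0G$.
\item The space $\B\lD_n^{nu}$ is contractible for all $n\geq1$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The functor is a derived left adjoint. If $\POp$ is freely generated by a space $Y$ of $r$-ary operations, then $\Map^h_{\Op}(\POp,\COp_H)=\Map(Y,H)^r$. So $\B\POp$ is a wedge of $r$ copies of $\Sigma Y_+$, naturally in $Y$. Apply this to $\partial\Delta^d\subset\Delta^d$.

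(2) We need $\Map^h_{\Op}(\POp,\COp_H)\simeq\Map^h_{\Mon}(\POp(1),H)$. In the first case this is clear. In the second case, the operads with $\POp(0)=*$ form a homotopically full subcategory of $\Op$ \cite[Theorem 1]{FTWsub}, on which $\POp\mapsto\POp(1)$ is left Quillen adjoint to $\Com\rtimes(-)$ \cite[Lemma 2.4]{HW}.

(3) For discrete $H$, a morphism $\pi_0\POp\rtimes\pi_0G\to\COp_H$ is a homomorphism $\pi_0G\to H$ together with an equivariant homomorphism $\Gamma(\pi_0\POp)\to H$. This is the same as a homomorphism $\Gamma(\pi_0\POp)\rtimes\pi_0G\to H$.

(4) The operad $\pi_0\lD_n^{nu}$ is generated by an associative binary operation $\mu$. With $a=\partial_1\mu$ and $b=\partial_2\mu$, associativity reads $(a^2,ab,b)=(a,ba,b^2)$, so $a=b=1$. By \eqref{equ:pi1} we can therefore write $\B\lD_n^{nu}\simeq BH$ with $H$ connected. Theorem \ref{thm:HKK} and (2) give
\[
\Map_*(BH,BH)\simeq\Map^h_{\Op}(\lD_n^{nu},\COp_H)\simeq\Map^h_{\Op}(\lD_n,\COp_H)\simeq *.
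\]
So the identity of $BH$ is nullhomotopic.
\end{proof}

\section{Proofs of Theorems \ref{thm:fiber} and \ref{thm:main}}

\subsection{Proof of Theorem \ref{thm:fiber}}
We use the same two maps as \cite[Section 3.1]{HW}, restriction along $\iota$ and composition with $q$. In our generality both contribute, and we treat them simultaneously.

Put $\QOp=\POp\rtimes G$ and $\QOp'=\POp'\rtimes H$. We may assume that $(G,\POp)$ is cofibrant, so that $\phi$ is a strict homomorphism. Consider the commutative square
\[
\begin{tikzcd}
\Map^h_{\Op}(\QOp,\QOp')\ar{r}{q_*}\ar{d}{\iota^*}&\Map^h_{\Op}(\QOp,\COp_H)\ar{d}{\iota^*}\\
\Map^h_{\Mon}(G,\QOp'(1))\ar{r}{q_*}&\Map^h_{\Mon}(G,H).
\end{tikzcd}
\]
By naturality of $\iota$, the composite $\iota^*\alpha$ is the projection to $\Map^h_{\Mon}(G,H)$ followed by $\iota_*$. Since $q\iota$ is the identity in arity one, $\alpha$ is a map over $\Map^h_{\Mon}(G,H)$.

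We have $\QOp'(1)^\times=U'\rtimes H$, with classifying space $(BU')_{hH}$. The fiber of the bottom map over $\phi$ is thus the space of pointed lifts of $B\phi$ to $(BU')_{hH}$. This is $Z_\phi$, with base point $\iota\phi$.

By Lemma \ref{lem:under}, the fiber of the right-hand map over $\phi$ is $\Map^h_{\Op}(\POp,\COp_H)^{hG}$. Conjugation by $h\in H$ sends $(h_1,\dots,h_r)\in\COp_H(r)$ to $(hh_1h^{-1},\dots,hh_rh^{-1})$, so it is induced by conjugation on $H$. By naturality of \eqref{equ:B}, this fiber is $T_\phi$, with the trivial morphism as base point.

The square therefore induces a map
\[
(z,t)\colon\Map^h_{\Op}(\QOp,\QOp')_\phi\to Z_\phi\times T_\phi.
\]
The fiber of $z$ is the fiber of the left-hand map over $\iota\phi$, which is $\Map^h_{G\Op}(\POp,\QOp')$ by Lemma \ref{lem:under}. By the naturality in that lemma, $t$ restricts on it to
\[
q_*\colon\Map^h_{G\Op}(\POp,\QOp')\to\Map^h_{G\Op}(\POp,\COp_H).
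\]
As a $G$-operad, $\phi^*\POp'$ is the pullback $\QOp'\times_{\COp_H}\Com$. This is a homotopy pullback, since $q$ is a product projection in each arity. So the fiber of $(z,t)$ is $\Map^h_{G\Op}(\POp,\phi^*\POp')$. It maps to $\Map^h_{\Op}(\QOp,\QOp')_\phi$ by composing with $\POp'\subset\QOp'$ and extending to a morphism under $G$. This is the map $f\mapsto f\rtimes\phi$, that is, $\alpha$.\hfill\qed

\subsection{Sufficiency of the conditions in Theorem \ref{thm:main}}
Put $\QOp=\POp\rtimes G$ and $U=\POp(1)^\times$. We first observe that
\begin{equation}\label{equ:reflect}
f\rtimes\phi\text{ is a weak equivalence if and only if $f$ and $\phi$ are.}
\end{equation}
Indeed, $\POp(1)$ is non-empty, so arity one detects whether $\phi$ is a weak equivalence, and the claim for $f$ then follows arity by arity. Thus \eqref{equ:alpha} is the pullback of the map on endomorphisms to the invertible components.

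Sufficiency in (1) is immediate from Theorem \ref{thm:fiber}.

Now suppose that $\B\POp$ is acyclic. The pointed maps $\B\POp\to BG$ that are trivial on $\pi_1$ form the space $\Map_*(\B\POp,\widetilde{BG})$, where $\widetilde{BG}$ is the universal cover. This space is contractible, because the Postnikov tower of $\widetilde{BG}$ consists of principal fibrations and $\tilde H^*(\B\POp;A)=0$ for all abelian groups $A$. It is also a $G$-invariant union of components of $\Map_*(\B\POp,BG)$. Hence the base point component of $T_\phi$ is contractible, and it consists exactly of the points whose underlying map is trivial on $\pi_1$.

If $G$ is connected, it follows that $T_\phi\simeq *$. If moreover $U$ is homotopy discrete, then the space of pointed self-equivalences of $BU$ is homotopy discrete. So $G$ acts trivially on $BU$, and $Z_\phi\simeq\Map_*(BG,BU)\simeq *$. This proves sufficiency in (2).

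Next let $G$ be arbitrary and $U\simeq *$, so that $Z_\phi\simeq *$. By Theorem \ref{thm:fiber}, $\alpha$ is a weak equivalence onto a union of components over each $\phi$, and hence globally. An endomorphism $F$ lies in the image if and only if the homomorphism
\begin{equation}\label{equ:obstruction}
N:=\pi_1\B\POp\to\pi_0G
\end{equation}
adjoint to $\pi_0(qF|_{\POp})$ is trivial. This says that $\pi_0F$ maps $\pi_0\POp$ into itself. Together with \eqref{equ:reflect}, this proves (4).

For sufficiency in (3), let $F$ be an automorphism. It induces an automorphism $F_*$ of the group $\Pi=\pi_1\B\QOp=N\rtimes\pi_0G$. Since $U\simeq *$, the group of units of $\pi_0\QOp(1)$ is $\pi_0G$, so $F_*(\pi_0G)=\pi_0G$. The group $N$ is perfect because $\B\POp$ is acyclic. So $N'=F_*(N)$ is a perfect normal subgroup of $\Pi$ with $N'\cap\pi_0G=1$.

Let $S$ be the image of $N'$ under the projection $\Pi\to\pi_0G$. This is the image of \eqref{equ:obstruction}, and it is a perfect normal subgroup of $\pi_0G$. By assumption $S$ acts trivially on $\pi_0\POp$, and hence on $N$ by \eqref{equ:pi1}. Therefore $S\subset\pi_0G\subset\Pi$ is normal in $\Pi$, and
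\[
[S,N']\subset S\cap N'=1.
\]
Projecting to $\pi_0G$ gives $[S,S]=1$. As $S$ is perfect, $S=1$, and $F$ is in the image of $\alpha$.

\subsection{Necessity of the conditions in Theorem \ref{thm:main}}

\begin{lemma}\label{lem:acyclic}
If \eqref{equ:alpha} is a weak equivalence for the trivial actions of all connected abelian groups, then $\B\POp$ is acyclic.
\end{lemma}
\begin{proof}
By Theorem \ref{thm:fiber} and \eqref{equ:reflect}, the fiber of \eqref{equ:alpha} over the identity is $\Omega Z_{\id}\times\Omega T_{\id}$. So $\pi_1T_{\id}=0$. Take $G=K(\Q/\Z,m)$ with $m\geq1$. It acts trivially on $\Map_*(\B\POp,BG)$, which is therefore a retract of $T_{\id}$. Hence
\[
0=\pi_1\Map_*(\B\POp,BG)=H^m(\B\POp;\Q/\Z)=\Hom(H_m(\B\POp;\Z),\Q/\Z),
\]
and $H_m(\B\POp;\Z)=0$.
\end{proof}

\begin{lemma}\label{lem:units}
Let $m\geq0$, and let $K$ be a simplicial group with $BK\simeq S^{m+1}$. If \eqref{equ:alpha} is surjective on $\pi_0$ for all actions of $G=K\times K$ on $\POp$, then $\pi_m(\POp(1)^\times)$ is trivial.
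\end{lemma}
\begin{proof}
An element of $\pi_m(\POp(1)^\times)$ is a homotopy class of morphisms $u\colon K\to\POp$. By Lemma \ref{lem:under} we may take $u$ to be strict. Let $G$ act on $\POp$ by conjugation through $v=u\circ\mathrm{pr}_1$. The counit
\[
\theta\colon\POp\rtimes G\to\POp,\qquad(p,g_1,\dots,g_r)\mapsto p\circ(v(g_1),\dots,v(g_r)),
\]
is a morphism of operads with $\theta\iota=v$. Since the $v(g_i)$ are invertible, $(\theta,q)\colon\POp\rtimes G\to\POp\times\COp_G$ is an isomorphism. Let $\tau$ exchange the two factors of $G$, and let $F$ be the automorphism of $\POp\rtimes G$ that corresponds to $\id\times\COp_\tau$. Then $\theta F=\theta$ and $qF=\COp_\tau q$.

By assumption $F$ is homotopic to some $f\rtimes\phi$, so $F\iota\simeq\iota\phi$. Composing with $q$ gives $\tau\simeq\phi$. Composing with $\theta$ then gives $v\simeq v\tau$. On the first factor of $G$ this says that $u$ is homotopic to the trivial homomorphism.
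\end{proof}

The group $K\times K$ is connected for $m\geq1$, and its group of components is $\Z^2$ for $m=0$. So the two lemmas prove necessity in (2) and (3).

Finally, suppose that the map in (1) is always a weak equivalence. Then so is \eqref{equ:alpha}, and $\POp(1)^\times\simeq *$ by (3). Take $\POp$ cofibrant, let $G=\Gamma\POp$ act trivially, and let $\eta\colon\POp\to\COp_G$ be the unit of the adjunction. The operad $\POp\rtimes G=\POp\times\COp_G$ has the endomorphism $F=(\id,\eta)\circ\mathrm{pr}_1$. Since $F$ is homotopic to some $f\rtimes\phi$, the morphism $\eta=qF|_{\POp}$ is homotopic to the trivial one. Under \eqref{equ:B} it corresponds to the identity of $\B\POp$, so $\B\POp\simeq *$. This completes the proof of Theorem \ref{thm:main}.\hfill\qed

\subsection{Examples}

\begin{ex}
By Proposition \ref{prop:B}(4), the operads $\lD_n^{nu}$ satisfy the condition in Theorem \ref{thm:main}(1). So does the genus zero Deligne--Mumford operad $\overline{\mathcal M}$, which has a point in arity one and no nullary operations. Indeed, it is the homotopy pushout of $\IOp\leftarrow\SO(2)\to\flD_2^{nu}$ by \cite{DC}. Lemma \ref{lem:under} then gives $\Map^h_{\Op}(\overline{\mathcal M},\COp_H)\simeq\Map^h_{\Op}(\lD_2^{nu},\COp_H)^{h\SO(2)}\simeq *$ for all $H$.
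\end{ex}

\begin{ex}
For $2\le k<\infty$, Stasheff's non-unital operad $\mathsf A_k$ has one free cell of dimension $r-2$ in each arity $2\le r\le k$. By Proposition \ref{prop:B}(1), the reduced Euler characteristic of $\B\mathsf A_k$ is $\sum_{r=2}^k(-1)^{r-1}r\neq0$. So \eqref{equ:alpha} fails to be a weak equivalence for the trivial action of some connected group, although $\mathsf A_k(1)=*$. For instance $\B\mathsf A_2=S^1\vee S^1$, and for $G=\SO(2)$ the fiber of \eqref{equ:alpha} is $\Z^2$.
\end{ex}

\begin{prop}\label{prop:Higman}
There are operads $\POp_1$ and $\POp_2$ with $\POp_i(1)^\times=*$ and with the same acyclic, non-contractible classifying space, such that \eqref{equ:alpha} is a weak equivalence for all actions on $\POp_1$, but not for all actions on $\POp_2$.
\end{prop}
\begin{proof}
Higman's group $K=\langle a_i,\ i\in\Z/4\mid a_ia_{i+1}=a_{i+1}^2a_i\rangle$ is infinite \cite{Higman}, and its presentation complex is acyclic and aspherical \cite{DV}. Both operads will be monoids.

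Let $\POp_1$ be obtained from the free monoid on the $a_i$ by attaching a free $1$-cell for each of the four relations. By Proposition \ref{prop:B}(1), $\B\POp_1$ is the presentation complex, that is, $BK$. Both sides of each relation have length at least two. It follows that $\POp_1(1)^\times=*$, and that the $a_i$ are exactly the indecomposable elements of $\pi_0\POp_1$. So $\Aut(\pi_0\POp_1)\subset\Sigma_4$ is solvable, and Theorem \ref{thm:main}(3) applies to every action.

Let $\POp_2=K\sqcup\{e\}$ be obtained by adjoining a new unit $e$ to $K$. Its classifying space is the fat realization of the nerve of $K$, hence again $BK$. Let $K$ act by conjugation. The formulas
\[
(e,g)\mapsto(e,g),\qquad(k,g)\mapsto(k^{-1},kg)\qquad(k,g\in K)
\]
define an automorphism of $\POp_2\rtimes K$. To see this, identify the ideal $K\rtimes K$ with $K\times K$ by $(k,g)\mapsto(kg,g)$. The units then act through the diagonal, and our map exchanges the two factors. It does not map $\POp_2$ into itself, so it is not in the image of \eqref{equ:alpha}.
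\end{proof}

\section{Application to the framed little disks operads}\label{sec:disks}

\subsection{Two localization lemmas}

\begin{lemma}\label{lem:local}
Let $\POp\to\POp'$ be a morphism and $\ROp$ an operad. Suppose that
\[
\Map(\POp'(r_1)\times\dots\times\POp'(r_k),\ROp(r))\to\Map(\POp(r_1)\times\dots\times\POp(r_k),\ROp(r))
\]
is a weak equivalence for all $k,r,r_1,\dots,r_k\geq0$. Then so is $\Map^h_{\Op}(\POp',\ROp)\to\Map^h_{\Op}(\POp,\ROp)$.
\end{lemma}
\begin{proof}
Let $\mathbb F$ be the free operad monad on sequences of simplicial sets without symmetric group actions. The operad $\POp$ is the homotopy colimit of its bar resolution $\mathbb F^{\bullet+1}\POp$, so
\[
\Map^h_{\Op}(\POp,\ROp)\simeq\operatorname*{holim}_{[m]\in\Delta}\ \prod_{r\geq0}\Map\bigl((\mathbb F^m\POp)(r),\ROp(r)\bigr).
\]
By the description of $\mathbb F$ through planar trees with labelled leaves, $(\mathbb F^m\POp)(r)$ is a disjoint union of finite products of the spaces $\POp(s)$, indexed by a set that does not depend on $\POp$. So the map in question is a homotopy limit of weak equivalences.
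\end{proof}

The obstacle to Theorem \ref{thm:nu} noted in \cite{HW} is that Bousfield--Kan rationalization is not a localization. However, it has the required universal property on the spaces that occur here. For a group $\pi$ with lower central series $\gamma_k\pi$, let $\hat\pi=\lim_k\bigl((\pi/\gamma_k\pi)\otimes\Q\bigr)$ be its Malcev completion, regarded as a discrete group. The next lemma is a form of the classical automatic continuity for completions of finitely generated groups, compare \cite{Bousfield}. We include the argument.

\begin{lemma}\label{lem:Malcev}
For finitely generated groups $\pi$ and $\pi'$, the map $\Map(B\hat\pi,B\hat\pi')\to\Map(B\pi,B\hat\pi')$ is a weak equivalence.
\end{lemma}
\begin{proof}
Both spaces fiber over $B\hat\pi'$, and the fibers are sets of homomorphisms. So it suffices to show that $\Hom(\hat\pi,V)\to\Hom(\pi,V)$ is bijective for each uniquely divisible nilpotent group $V$.

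Let $\Phi_k$ be the kernel of the surjection $\hat\pi\to(\pi/\gamma_k\pi)\otimes\Q$, and let $x_1,\dots,x_d$ generate $\pi$. The graded rational Lie algebra $\bigoplus_m\Phi_m/\Phi_{m+1}$ is generated by the classes of the $x_i$, so
\[
\Phi_{m+1}/\Phi_{m+2}=\sum_i\,[\Phi_m/\Phi_{m+1},x_i].
\]
We claim that every $w\in\Phi_{k+1}$ is a product $[y_1,x_1]\cdots[y_d,x_d]$ with $y_i\in\Phi_k$. The choice $y_i=1$ works modulo $\Phi_{k+1}$. Suppose that a choice works modulo $\Phi_{m+1}$, where $m\geq k$. Replacing $y_i$ by $y_iz_i$ with $z_i\in\Phi_m$ changes the product by $\prod_i[z_i,x_i]$ modulo $\Phi_{m+2}$. So suitable $z_i$ give a choice that works modulo $\Phi_{m+2}$. These choices converge, which proves the claim.

By induction, $\Phi_k$ lies in the $k$-th term of the lower central series of the discrete group $\hat\pi$. If $V$ has class less than $k$, we conclude that
$\Hom(\hat\pi,V)=\Hom((\pi/\gamma_k\pi)\otimes\Q,V)=\Hom(\pi,V)$.
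\end{proof}

\subsection{Proof of Theorem \ref{thm:nu}}
Let $\POp$ be $\lD_2$ or $\flD_2$. In arity $r$ the morphism $\POp\to\POp^\Q$ is equivalent to $B\pi\to B\hat\pi$, where $\pi$ is the pure braid group on $r$ strands or its product with $\Z^r$, see \cite{Fresse}. Rationalization is aritywise, so $(\POp^{nu})^\Q=(\POp^\Q)^{nu}$, and we have a commutative square
\[
\begin{tikzcd}
\End^h_{\Op}(\POp^\Q)\ar{r}\ar{d}&\Map^h_{\Op}(\POp,\POp^\Q)\ar{d}\\
\End^h_{\Op}((\POp^{nu})^\Q)\ar{r}&\Map^h_{\Op}(\POp^{nu},(\POp^{nu})^\Q).
\end{tikzcd}
\]
Malcev completion commutes with finite products, so the horizontal maps are weak equivalences by Lemmas \ref{lem:local} and \ref{lem:Malcev}. The right-hand map is a weak equivalence by Theorem \ref{thm:HKK}. Hence the left-hand map is a weak equivalence of monoids. For $\POp=\lD_2$ it is $\SO(2)^\Q$-equivariant, and on homotopy fixed points it gives a weak equivalence between the endomorphism monoids in $\SO(2)^\Q\Op$. Now pass to invertible components and apply Theorem \ref{thm:HW2}.\hfill\qed

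\subsection{Countability and rationalization}
The following lemma adapts an argument of Krannich and Kupers \cite{KKdisc}, with a cell filtration in place of their filtration by arity. Homotopy groups of mapping spaces are based at the given morphisms.

\begin{lemma}\label{lem:count}
Let $\QOp\to\QOp'$ be a morphism of operads with connected spaces. Suppose that all homotopy groups of the $\QOp(r)$ are countable, and that $\pi_j\QOp(r)\to\pi_j\QOp'(r)$ is a rationalization for $j\geq2$. Let $i\geq3$. If $\pi_j\Aut^h_{\Op}(\QOp)$ is countable for all $j\geq i-1$, then $\pi_j\Map^h_{\Op}(\QOp,\QOp')$ is countable for all $j\geq i$.
\end{lemma}
\begin{proof}
By the usual closure argument, a fibrant model of $\QOp$ has a countable suboperad weakly equivalent to it. The small object argument applied to this suboperad uses countably many cells, each attached along finitely many earlier ones. So $\QOp$ has a cofibrant model $\operatorname{colim}_k\QOp_k$, where $\QOp_0=\IOp$ and $\QOp_{k+1}$ is obtained from $\QOp_k$ by attaching at most one free cell. Put $W_k=\Map^h_{\Op}(\QOp_k,\QOp)$ and $W_k'=\Map^h_{\Op}(\QOp_k,\QOp')$.

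For a $d$-cell in arity $r$, the fibers of $W_{k+1}\to W_k$ and $W'_{k+1}\to W'_k$ through the base points are $\Omega^d\QOp(r)$ and $\Omega^d\QOp'(r)$. Induction and the five lemma show, for $j\geq3$, that $\pi_jW_k$ is countable and that $\pi_jW_k'=\pi_jW_k\otimes\Q$.

Let $j\geq i$. By the Milnor sequences, $\lim^1_k\pi_jW_k$ is a subgroup of $\pi_{j-1}\Aut^h_{\Op}(\QOp)$ and $\lim_k\pi_jW_k$ is a quotient of $\pi_j\Aut^h_{\Op}(\QOp)$. So both are countable. A tower of countable abelian groups with countable $\lim^1$ is Mittag-Leffler \cite{Gray}, hence pro-isomorphic to a tower of surjections. As the limit is countable, almost all of these surjections are bijective. Thus the tower $\{\pi_jW_k\}$ is pro-isomorphic to a constant countable group, and so is its rationalization $\{\pi_jW_k'\}$. The Milnor sequences for $\{W_k'\}$ finish the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:high}}
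Let $n\geq3$ and $G=\SO(n)$. Rationalization of nilpotent spaces preserves finite products up to homotopy, and pairs are the models of a multi-sorted algebraic theory. By rigidification \cite{Bergner} there is thus a derived morphism of pairs $(G,\lD_n)\to(G^\Q,\lD_n^\Q)$ that rationalizes each space. Put $\flD_n^\Q=\lD_n^\Q\rtimes G^\Q$, and consider the pointed $G$-space
\[
Y=\Map^h_{\Op}(\lD_n,\lD_n^\Q)\simeq\End^h_{\Op}(\lD_n^\Q),
\]
where the equivalence comes from Lemma \ref{lem:local}. We need two known results.

\begin{enumerate}
\item[(a)] For $j\geq1$ one has $\pi_jY=H_j(\GC_n^2)$, the rational homology of Kontsevich's graph complex \cite[Corollary 5]{FTW}. This is a product over loop orders, each finite-dimensional in a given degree. As recalled after that corollary, it is non-zero for even $n$ in loop order $g$ and degree $g(n-2)$ for all odd $g\geq3$. For odd $n$ it is non-zero in loop order $g$ and degree $g(n-3)+3$ for infinitely many $g$. So $\pi_3Y$ is uncountable if $n=3$, and $\pi_jY\neq0$ for infinitely many $j$ if $n\geq4$.
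\item[(b)] The map $B\SO(n-2)\to B\Aut^h_{\Op}(\lD_n^\Q)$ is nullhomotopic \cite[Theorem G and Remark 3.9(ii)]{KKpont}. That reference uses colored operads, which gives the same automorphism space because $\lD_n^\Q(1)\simeq *$, see \cite[Lemma 2.6]{HKK}.
\end{enumerate}

Let $i=3$ if $n=3$, and let $i\geq3$ be arbitrary if $n\geq4$. Suppose that $\pi_j\Aut^h_{\Op}(\flD_n)$ is countable for all $j\geq i-1$. We derive a contradiction.

Theorem \ref{thm:fiber} gives a fiber sequence
\[
Y^{hG}\to\Map^h_{\Op}(\flD_n,\flD_n^\Q)\to\Map_*(BG,BG^\Q).
\]
The base has countable homotopy groups, since $BG^\Q$ is a finite product of spaces $K(\Q,m)$ and $BG$ has finite type. By Lemma \ref{lem:count}, $\pi_j(Y^{hG})$ is therefore countable for $j\geq i$.

We claim that $\pi_j(Y^{hK})$ is then countable for $j\geq i$ and every closed subgroup $K\subset G$. The $2$-connected cover $\tilde Y$ of $Y$ is a rational pointed $G$-space by (a). Let $L$ be the suspension of the chain complex underlying its Quillen model \cite{Quillen}, an object with $G$-action in the derived $\infty$-category of $\Q$. The Quillen model of $S^2$ is free on one generator of degree one, so there is an equivariant equivalence $\Omega^2\tilde Y=\Map_*(S^2,\tilde Y)\simeq\Omega^{\infty+2}L$. Homotopy fixed points of a $2$-truncated space are $2$-truncated, and hence
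\[
\pi_j(Y^{hK})=\pi_j(\tilde Y^{hK})=H_j(L^{hK})\qquad\text{for }j\geq3.
\]
Now $L^{hK}\simeq\Hom(C_*(G/K;\Q),L)^{hG}$. The Postnikov filtration of $C_*(G/K;\Q)$ is finite. Its layers are the finite-dimensional spaces $H_b(G/K;\Q)$ in degrees $b\geq0$, on which the connected group $G$ acts trivially. So $H_j(L^{hK})$ has a finite filtration whose layers are subquotients of the groups $H^b(G/K;\Q)\otimes H_{j+b}(L^{hG})$. These are countable for $j\geq i$, which proves the claim.

For $n=3$, the claim with $K=1$ contradicts (a). For $n\geq4$, take $K=\SO(2)\subset\SO(n-2)$. By (b), $K$ acts trivially on the pointed space $Y$, and hence on $L$. Therefore
\[
\pi_j(Y^{hK})=\prod_{b\geq0}\pi_{j+2b}Y\qquad\text{for }j\geq3.
\]
By (a), this product has infinitely many non-zero factors for $j=i$ or for $j=i+1$. It is then uncountable, contradicting the claim.

This proves the first assertion. The second follows for $n\geq3$ because $\OO(n)$ has countable homotopy groups. The case $n=2$ is Theorem \ref{thm:HW2}. For $n=1$, the operad $\flD_1$ is equivalent to the discrete associative operad, whose automorphism group is $\Z/2=\OO(1)$.\hfill\qed

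\end{document}
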